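\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\newcommand{\bA}{\mathbf A}
\newcommand{\ba}{\mathbf a}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}
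\newcommand{\norm}[1]{\lVert #1\rVert}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt}

\title{Inverse Heat Source Problems and Spectral Inequalities on Sets of Any Dimension: A Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the observation sets for which spectral inequalities hold in a bounded $C^{1,1}$ domain of $\R^d$. The Lebeau--Robbiano inequality for the Dirichlet Laplacian holds on a compact interior set if and only if the set is not pluripolar in $\C^d$. This is also equivalent to H\"older stability in recovering an analytic heat source from terminal data on the set. For a compact subset of an analytic boundary patch, non-pluripolarity is equivalent to the boundary spectral inequality, to observability at cost $e^{C/t}$, and to logarithmic stability with the optimal exponent for the inverse source problem. For general $C^{1,1}$ boundaries and Lipschitz coefficients, we obtain the same estimates under a non-flatness condition, by means of a new theorem on propagation of smallness. In particular, every open piece of a $C^{1,1}$ boundary contains a compact set of Hausdorff dimension zero on which all the boundary estimates hold.
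\end{abstract}

\noindent\textbf{Keywords:} heat equation; inverse source problem; spectral inequality; pluripolar set; propagation of smallness; conditional stability

\section{Introduction}

Let $T>0$ and let $\Omega\subset\R^d$ be a bounded connected open set of class $C^{1,1}$. Let $A=-\dv(\ba\nabla)$ with domain $H^2(\Omega)\cap H^1_0(\Omega)$, where the real matrix $\ba$ is symmetric, Lipschitz and uniformly elliptic. The main example is $A=-\Delta$. We study
\begin{equation}\label{forward}
\begin{cases}
\partial_tu+Au=g(t)f(x)&\text{in }\Omega\times(0,T),\\
u=0&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=0&\text{in }\Omega.
\end{cases}
\end{equation}
The factor $g\in W^{1,\infty}(0,T)$ is given, $g(0)\ne0$, and $f$ is to be found from measurements on a small set. Our aim is to decide which sets can be used.

\begin{problem}[Boundary observations]
Find the compact sets $\Gamma\subset\partial\Omega$ such that the flux on $\Gamma\times(0,T)$ determines $f$ with the same modulus of continuity as the flux on the whole boundary.
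\end{problem}

\begin{problem}[Interior observations]
Find the compact sets $\omega\subset\Omega$ such that $u(\cdot,T)|_\omega$ determines an analytic source $f$ with H\"older stability.
\end{problem}

Both problems are governed by spectral inequalities. In the interior, such an inequality reads
\begin{equation}\label{SI}
\norm{v}_{L^2(\Omega)}\le Ce^{C\sqrt\Lambda}\sup_\omega|v|
\end{equation}
for every $\Lambda>0$ and every sum $v$ of eigenfunctions with eigenvalues at most $\Lambda$. For open sets it goes back to Lebeau--Robbiano \cite{LR} and Jerison--Lebeau \cite{JL}. It was extended to sets of positive measure in \cite{AEWZ}. Burq and Moyano \cite{BM} reached sets of dimension slightly less than $d$ by using the theorem of Logunov and Malinnikova \cite{LM}. For the Laplacian, Green, Le Balc'h, Martin and Orsoni \cite{GLMO} treated all sets of dimension greater than $d-1$, and also gave examples of observable sets of lower dimension. Observability under logarithmic refinements of this threshold is studied in \cite{HWW,Crit}.

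At the boundary, Chen, Liu and Liu \cite{CLL} treated measurable sets. Our starting point is the paper of Li, Li and Zhou \cite{LLZ}. They proved a boundary spectral inequality for sets of dimension greater than $d-2$ in a flat patch, and greater than $d-1-c$ in a $C^{1,1}$ boundary, with a small $c=c(d)>0$. They deduced stability of order $|\log\delta|^{-\sigma}$ for sources bounded in $\Dom(A^\sigma)$, where $\delta$ is the size of the data. They also proved H\"older stability from interior terminal data when the radius of analyticity of $f$ is large. Terminal data are considered further in \cite{LPYZ}.

These conditions are sufficient, and they all measure the size of the set. The thresholds $d-1$ and $d-2$ cannot be lowered for all sets at once, because eigenfunctions and their normal derivatives have zero sets of those dimensions. To our knowledge, no necessary and sufficient condition was available. We prove the following.

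\begin{enumerate}[label=\arabic*.]
\item \emph{An exact criterion (Theorems \ref{thmB} and \ref{thmI}).} If the problem is analytic near the observation set, the spectral inequality holds precisely when the set is not pluripolar. For the Laplacian, this settles \eqref{SI} for every compact $\omega$ in every $C^{1,1}$ domain.
\item \emph{Dimension zero without analyticity (Theorems \ref{thmBr} and \ref{thmIr}).} For $C^{1,1}$ boundaries and Lipschitz coefficients, it is enough that the set be far from flat along a sequence of scales. These scales may decrease doubly exponentially.
\item \emph{Optimal stability.} On all these sets the full-time rate is $|\log\delta|^{-2\sigma}$. For the Laplacian, even the flux on the whole boundary gives no better rate. The terminal-time H\"older estimate holds for every positive radius of analyticity.
\end{enumerate}

\subsection{Notations and function spaces}

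Functions are complex valued unless stated otherwise, and $\norm\cdot$ is the norm of $L^2(\Omega)$. Let $0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $A$. We write $\Pi_\Lambda$ for the spectral projection on $[0,\Lambda]$ and $\EE_\Lambda$ for its range. Weyl's law gives $\dim\EE_\Lambda\sim c\Lambda^{d/2}$.

The observation set $E$ is a nonempty compact set, either $\omega\subset\Omega$ or $\Gamma\subset\partial\Omega$. In the second case $d\ge2$. We put $\BB v=v|_\omega$ or $\BB v=\partial_\nu v|_\Gamma$, respectively. Iterating the $W^{2,p}$ estimates gives an integer $k_0$ with $\Dom(A^{k_0})\subset C^1(\overline\Omega)$, so that
\begin{equation}\label{trace}
\norm{\BB v}_{C(E)}\le C\norm{A^{k_0}v}.
\end{equation}
For $\rho>0$ set
\[
\OO_{E,\rho}(v)=\sup_{|s|<\rho}\norm{\BB\cosh(s\sqrt A)v}_{C(E)},
\qquad
\norm v_\rho=\norm{e^{\rho\sqrt A}v}.
\]
The second quantity is the norm of the spectral Gevrey class $G^{1,\rho}=\Dom(e^{\rho\sqrt A})$. We call $f$ \emph{admissible} if $t\mapsto\BB e^{-tA}f$ belongs to $L^1(0,T;C(E))$. The size of the full-time data is then
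\[
\delta(f)=\int_0^T\norm{\partial_t\BB u(t)}_{C(E)}\,dt .
\]

A set in $\C^m$ is \emph{pluripolar} if some plurisubharmonic function, not identically $-\infty$, equals $-\infty$ on it. This property is local, and is preserved by biholomorphic maps and countable unions. For $m=1$ it means zero logarithmic capacity. We use two classical facts about a compact set $Y\subset\C^m$; see \cite[Chapters 4 and 5]{Klimek}. Let $\norm P_*$ denote the supremum of $|P|$ on the unit polydisc.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item (Siciak) $Y$ is pluripolar if and only if, for every $M>0$, there is a nonconstant polynomial $P$ with $\norm P_*=1$ and $\sup_Y|P|\le e^{-M\deg P}$.
\item (Two constants) Suppose that $Y$ is not pluripolar, $W\supset Y$ is an open ball and $W'\Subset W$. There is $\theta\in(0,1)$ such that $\sup_{W'}|G|\le(\sup_Y|G|)^\theta(\sup_W|G|)^{1-\theta}$ for all $G\in H^\infty(W)$.
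\end{enumerate}
We regard $\omega$ as a subset of $\C^d$. If $\partial\Omega$ is real analytic near $\Gamma$, we call $\Gamma$ pluripolar when its image in every analytic chart is pluripolar in $\C^{d-1}$.

In the absence of analyticity we use the following condition. It is a weak form of the hyperplane diffuseness of \cite{BFKRW}.

\begin{definition}\label{defbr}
Let $w\in(0,1)$ and $\gamma>0$. A bounded set $F\subset\R^m$ is \emph{$(w,\gamma)$-branching} if there are a constant $C$ and nonempty families $\FF_0,\FF_1,\dots$ of subsets of $F$, called pieces, such that each $G\in\FF_j$ has two properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\diam G\ge\exp(-Ce^{\gamma j})$;
\item for every affine hyperplane $P\subset\R^m$ there is $G'\in\FF_{j+1}$ with
\[
G'\subset G,\qquad \diam G'\le\tfrac12\diam G,\qquad \dist(G',P)\ge w\diam G .
\]
\end{enumerate}
\end{definition}

A subset of $\partial\Omega$ is called $(w,\gamma)$-branching if it has the form $\{(x',\varphi(x')):x'\in F\}$ with $F\subset\R^{d-1}$ compact and $(w,\gamma)$-branching. Here $\Omega$ is given near this set, in Cartesian coordinates, by $x_d>\varphi(x')$ with $|\nabla\varphi|\le1$.

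\subsection{Main results on boundary observation}

\begin{theorem}\label{thmB}
Let $\Gamma\subset\partial\Omega$ be compact, and suppose that $\partial\Omega$ and $\ba$ are real analytic near $\Gamma$. Fix $\rho,\sigma>0$. The following statements are equivalent.
\begin{enumerate}
\item $\Gamma$ is not pluripolar.
\item There is $C$ such that
\begin{equation}\label{BSI}
\norm v\le Ce^{C\sqrt\Lambda}\,\OO_{\Gamma,\rho}(v),\qquad \Lambda>0,\quad v\in\EE_\Lambda .
\end{equation}
\item There is $C$ such that
\begin{equation}\label{obs}
\norm{e^{-tA}h}\le e^{C/t}\int_0^t\norm{\BB e^{-\tau A}h}_{C(\Gamma)}\,d\tau,\qquad 0<t\le1,\quad h\in L^2(\Omega).
\end{equation}
\item There is $C$ such that, for every $M>0$ and every admissible $f$ with $\norm{A^\sigma f}\le M$,
\begin{equation}\label{stab}
\norm f\le CM\Big[\log\Big(e+\frac M{\delta(f)}\Big)\Big]^{-2\sigma}.
\end{equation}
\end{enumerate}
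\end{theorem}

The right side of \eqref{stab} is read as $0$ when $\delta(f)=0$. Inequality \eqref{BSI} is the one proved for sets of large dimension in \cite[Theorem 1.1]{LLZ}. Condition (i) involves neither the parameters nor the rest of the domain. For $d=2$ it says that $\Gamma$ has positive logarithmic capacity.

The next theorem assumes no analyticity.

\begin{theorem}\label{thmBr}
For every $w\in(0,1)$ there is $\gamma_0>0$, depending only on $d$, $w$ and the ellipticity constants of $\ba$, with the following property. If a compact set $\Gamma\subset\partial\Omega$ contains a $(w,\gamma_0)$-branching set, then \eqref{BSI}, \eqref{obs} and \eqref{stab} hold for all $\rho,\sigma>0$.

Every nonempty relatively open subset of $\partial\Omega$ contains such a $\Gamma$ which, for all $r<1/2$, can be covered by $C(\log\frac1r)^C$ balls of radius $r$. In particular, $\Gamma$ can have Hausdorff dimension zero.
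\end{theorem}

By Lemma \ref{examples}, the theorem applies to the graph over any self-similar set that is not contained in a hyperplane of $\R^{d-1}$. It also applies to every compact set of dimension greater than $d-2$, so it contains both cases of \cite[Theorem 1.1]{LLZ}. The delayed-time and initial-data theorems \cite[Theorems 1.3 and 7.1]{LLZ} use the geometry of $\Gamma$ only through \eqref{BSI}. They therefore extend to all the sets above.

\begin{remark}[How small the set can be]\label{cantor}
Let $\mathcal C_\gamma\subset[0,1]$ be the symmetric Cantor set whose $j$th generation consists of $2^j$ intervals of length $l_j=4^{-j}\exp(1-e^{\gamma j})$. The product $\mathcal C_\gamma^m$ can be covered by $C(\log\frac1r)^{(m\log2)/\gamma}$ balls of radius $r$. It is non-pluripolar exactly when $\mathcal C_\gamma$ has positive capacity, that is, when $\sum2^{-j}\log(1/l_j)<\infty$ \cite{Carleson}. On an analytic patch, a copy of $\mathcal C_\gamma^{d-1}$ thus satisfies \eqref{BSI} if and only if $\gamma<\log2$. Hence the doubly exponential rate in Definition \ref{defbr} is sharp up to the value of $\gamma_0$.

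In the other direction, \eqref{BSI} fails on an analytic patch whenever $\Gamma$ lies in a countable union of proper analytic subsets. By \cite{Labutin}, it also fails whenever $\Gamma$ has zero Hausdorff measure for the gauge $(\log\frac1r)^{-(d-1)}$.
\end{remark}

\subsection{Main results on interior observation}

For terminal data we use the nondegeneracy condition of \cite{LLZ}:
\begin{equation}\label{cg}
\Big|\int_0^Tg(s)e^{-\lambda_k(T-s)}\,ds\Big|\ge\frac{c_g}{\lambda_k}\quad\text{for all }k,\qquad c_g>0 .
\end{equation}
It holds, for example, if $g>0$ on $[0,T]$.

\begin{theorem}\label{thmI}
Let $d\ge1$, let $\omega\subset\Omega$ be compact, and suppose that $\ba$ is real analytic near $\omega$. Fix $\rho>0$ and a factor $g$ satisfying \eqref{cg}. The following statements are equivalent.
\begin{enumerate}
\item $\omega$ is not pluripolar in $\C^d$.
\item The spectral inequality \eqref{SI} holds.
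\item There are $C$ and $\alpha\in(0,1)$ such that
\begin{equation}\label{holder}
\norm f\le C\norm f_\rho^{1-\alpha}\Big(\sup_\omega|u(\cdot,T)|\Big)^\alpha,\qquad f\in G^{1,\rho}.
\end{equation}
\end{enumerate}
Moreover, \eqref{SI} implies \eqref{obs} and \eqref{stab} with $\omega$ in place of $\Gamma$, whether or not \eqref{cg} holds.
\end{theorem}

By (P1), sums of eigenfunctions therefore satisfy \eqref{SI} exactly when polynomials satisfy $\norm P_*\le e^{C\deg P}\sup_\omega|P|$.

\begin{theorem}\label{thmIr}
Let $\ba$ be merely Lipschitz. There is $\gamma_0>0$, with the same dependence as in Theorem \ref{thmBr}, such that every compact $(w,\gamma_0)$-branching set $\omega\subset\Omega$ satisfies \eqref{SI}, \eqref{obs} and \eqref{stab}. Under \eqref{cg} it satisfies \eqref{holder} for every $\rho>0$.
\end{theorem}

\begin{remark}[What is not proved]
Branching is a sufficient condition, and we have no characterization without analyticity. We do not characterize observability at an unspecified cost, or full-time interior observability. The latter depends on arithmetic already for one point in an interval \cite{Dolecki}.
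\end{remark}

\begin{remark}[Origin of the methods]
Sufficiency of non-pluripolarity is a short consequence of (P2), in the spirit of the analytic arguments of \cite{AEWZ,HWW}. Necessity is proved by counting dimensions. The estimate behind the count is an elementary case of the relation between pluricomplex capacity and Kolmogorov widths, for which see \cite{Nivoche}. Zelditch \cite{Zelditch} studied Siciak extremal functions built from eigenfunctions on closed analytic manifolds.

The nonanalytic case develops Logunov's simplex lemma \cite{Logunov} and the induction on scales of \cite{LM}. See also \cite{FG} for harmonic gradients on sets of codimension less than two. Our simplex lies in a hyperplane and the coefficients are only Lipschitz. We handle it by a maximum principle with a pole outside that hyperplane. We then follow a single chain of points along which the frequency decays, so no counting of cubes, and hence no dimension, enters the argument.
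\end{remark}

\subsection{Organization}

Section \ref{secSI} proves the spectral inequalities, first for branching sets and then for non-pluripolar sets. Section \ref{secpar} converts them into observability. Section \ref{secB} establishes stability, its optimality and the necessity of non-pluripolarity, and proves Theorems \ref{thmB} and \ref{thmBr}. Section \ref{secI} proves Theorems \ref{thmI} and \ref{thmIr}. Section \ref{secC} gives an application to null controllability.

\section{Boundary and interior spectral inequalities}\label{secSI}

For suitable sets and every $\rho>0$, we shall find $C$ and $\theta\in(0,1)$ such that all $v\in G^{1,\rho}$ satisfy
\begin{align}
\norm v&\le C\,\OO_{\Gamma,\rho}(v)^\theta\norm v_\rho^{1-\theta},\label{intB}\\
\norm v&\le C\big(\sup_\omega|v|\big)^\theta\norm v_\rho^{1-\theta}.\label{intI}
\end{align}
Since $\norm v_\rho\le e^{\rho\sqrt\Lambda}\norm v$ on $\EE_\Lambda$, these imply \eqref{BSI} and \eqref{SI}, respectively.

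\subsection{Notation and basic estimates}

Let $n\ge2$ and $H=\{x_n=0\}\subset\R^n$. We consider real solutions $U\not\equiv0$ of
\begin{equation}\label{ell}
\dv(\bA\nabla U)=0\ \text{ in }B_1,\qquad \bA=\bA^{T},\quad \Theta^{-1}I\le\bA\le\Theta I,\quad \operatorname{Lip}\bA\le1 .
\end{equation}
For $x\in B_{1/2}$ let $\DD(x,r)=x+\bA(x)^{1/2}B_r$. Put
\[
\tilde U(Y)=U(x+\bA(x)^{1/2}Y),\qquad
\tilde{\bA}(Y)=\bA(x)^{-1/2}\bA(x+\bA(x)^{1/2}Y)\bA(x)^{-1/2},
\]
and define the logarithmic height $\ell$ and the frequency $N$ by
\[
e^{2\ell(x,r)}=r^{-1-n}\int_{\partial B_r}(\tilde{\bA}Y\cdot Y)\,\tilde U^2,
\qquad
N(x,r)=e^{C_0r}e^{-2\ell(x,r)}r^{2-n}\int_{B_r}\tilde{\bA}\nabla\tilde U\cdot\nabla\tilde U .
\]
By Garofalo--Lin \cite{GL} (see also \cite{LMnotes}), there are $C_0,r_*>0$, depending on $n$ and $\Theta$, such that for $0<r<r_*$
\begin{equation}\label{mono}
N(x,\cdot)\text{ is nondecreasing},\qquad
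\big|r\partial_r\ell(x,r)-e^{-C_0r}N(x,r)\big|\le C_0r .
\end{equation}
Together with local boundedness of solutions, this gives, for $0<\lambda<1$,
\begin{equation}\label{sup}
\log\sup_{\DD(x,\lambda r)}|U|-C_\lambda\le\ell(x,r)\le\log\sup_{\DD(x,r)}|U|+C .
\end{equation}

We also use a weak form of the radial Carleman estimate \cite{EV,NRT}. There are $r_c,\tau_0,C>0$ and a positive increasing function $\varpi$, all depending only on $n$ and $\Theta$, with $\varpi(r)/r\to1$ as $r\to0$, such that the following holds. If $\bA$ is as in \eqref{ell} and $\bA(0)=I$, then
\begin{equation}\label{carl}
\norm{\varpi(|X|)^{-\tau}Z}_{L^2}\le C\norm{\varpi(|X|)^{-\tau}\dv(\bA\nabla Z)}_{L^2}
\end{equation}
for all $\tau\ge\tau_0$ and all $Z\in H^2$ with compact support in $B_{r_c}\setminus\{0\}$.

Similarities preserve the $(w,\gamma)$-branching property. Each piece of a $(w,\gamma)$-branching set is itself $(w,\gamma)$-branching, and there are nested pieces with diameters tending to zero. The next lemma supplies examples.

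\begin{lemma}\label{examples}
\begin{enumerate}
\item The set $\mathcal C_\gamma^m$ of Remark \ref{cantor} is $(1/(4\sqrt m),\gamma)$-branching.
\item Let $F\subset\R^m$ be a self-similar set contained in no hyperplane, or a compact set of Hausdorff dimension greater than $m-1$. There is $w$ such that $F$ is $(w,\gamma)$-branching for every $\gamma>0$.
\item If $F$ is $(w,\gamma)$-branching and $I_0$ is a nondegenerate bounded interval, then $F\times I_0$ is $(w/32,J\gamma)$-branching, where $J$ is the least integer with $2^{-J}\le w/32$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take as pieces the parts of the set in the cubes of generation $j$. Given a unit vector $\xi$, such a cube has two opposite corner subcubes on which the values of $\xi\cdot x$ differ by at least $l_j-2l_{j+1}\ge l_j/2$. Any hyperplane normal to $\xi$ is at distance at least $l_j/4$ from one of them.

(ii) In the self-similar case, compactness gives $w$ such that every hyperplane is at distance at least $2w\diam F$ from some point of $F$. Choose $J$ so that all compositions of $J$ generating similarities have ratio at most $\min(w,1/2)$. The images of $F$ under compositions of length $Jj$ form suitable families, and their diameters are at least $c^{j+1}$.

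In the second case, Frostman's lemma gives $q>m-1$ and a nonzero measure $\mu$ on $F$ with $\mu(Q)\le l(Q)^q$ for dyadic cubes $Q$ of side $l(Q)$. Fix $p\in(m-1,q)$ and put $D(Q)=\mu(Q)/l(Q)^p$. Call $Q$ good if $D(Q)>0$ and no dyadic subcube has a larger value of $D$. Since $D(Q)\le l(Q)^{q-p}$, every cube of positive mass contains a good cube with at least the same value of $D$.

Let $Q$ be good, of side $l$, and let $P$ be a hyperplane. Fix a small power $\epsilon$ of $1/2$. The subcubes of side $\epsilon l$ within distance $\epsilon l$ of $P$ have total mass at most $C\epsilon^{p-m+1}\mu(Q)\le\mu(Q)/2$. Hence some subcube of side $\epsilon^2l$, at distance at least $\epsilon l$ from $P$, has mass at least $c\mu(Q)$, where $c=\epsilon^{2m}/2$. It contains a good cube $Q'$ with $D(Q')\ge cD(Q)$. Taking $P$ through a point of $F\cap Q$ shows that $\diam(F\cap Q)\ge\epsilon l$.

Now fix a good cube $Q_0$. Let $\FF_j$ consist of the sets $F\cap Q$ with $Q$ good and $D(Q)\ge c^jD(Q_0)$. Property (b) holds with $w=\epsilon/\sqrt m$ if $\epsilon\sqrt m\le1/2$. Property (a) follows from $l(Q)^{q-p}\ge c^jD(Q_0)$.

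(iii) Passing to a piece, assume $\diam F\le|I_0|$. Use the pieces $G\times I$, where $G\in\FF_{Jj}$ and $I\subset I_0$ is an interval of length $r=\diam G$. Consider a hyperplane $\{L=0\}$, where $L(x,s)=\xi\cdot x+\eta s-b$ and $|\xi|^2+\eta^2=1$.

If $|\eta|\le w/4$, then $|\xi|\ge1/2$. Fix $s_0\in I$ and apply (b) $J$ times, beginning with the hyperplane $\{L(\cdot,s_0)=0\}$. This gives $G'$ of diameter at most $wr/32$ with $|L|\ge wr/4$ on $G'\times I$.

If $|\eta|>w/4$, take any $G'$ obtained by $J$ applications of (b), and fix $x_0\in G'$. At one endpoint $s_0$ of $I$ we have $|L(x_0,s_0)|\ge wr/8$. Then $|L|\ge wr/16$ on $G'\times I'$, where $I'\subset I$ has length $\diam G'$ and endpoint $s_0$. In both cases we obtain the required subpiece.
\end{proof}

\subsection{Propagation of smallness from branching sets}

\begin{theorem}\label{pos}
There is $\gamma_1=\gamma_1(n,\Theta,w)>0$ with the following property. Let $F\subset H\cap B_{1/2}$ be $(w,\gamma_1)$-branching in $H\simeq\R^{n-1}$. Then there are $C$ and $\theta\in(0,1)$, depending on $n$, $\Theta$ and $F$, such that every solution of \eqref{ell} satisfies
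\[
\sup_{B_{1/2}}|U|\le C\Big(\sup_F(|U|+|\nabla U|)\Big)^\theta\Big(\sup_{B_1}|U|\Big)^{1-\theta}.
\]
\end{theorem}

The main step is that the frequency drops by a fixed proportion at some point of every non-flat subset of $H$.

\begin{lemma}\label{drop}
The following holds for all $K$ sufficiently large in terms of $n,\Theta,w$. Let $U\not\equiv0$ solve \eqref{ell}, let $x\in H\cap B_{1/2}$ and let $0<r\le K^{-2}$.
\begin{enumerate}
\item If $N(x,Kr)\le3/2$, then $e^{\ell(x,r)}\le K(|U(x)|+r|\nabla U(x)|)$.
\item Suppose that $N(x,Kr)\ge3/2$. Let $S\subset H\cap B_{1/2}\cap\overline B(x,r)$ contain, for each affine hyperplane $P$ of $H$, a point at distance at least $wr$ from $P$. Then some $y\in S$ satisfies
\[
N(y,r/K)\le(1-1/K)\,N(x,Kr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that one assertion fails along a sequence $K_i\to\infty$. Let $x_i,r_i$ be the corresponding points and radii, and let $N_i=N(x_i,K_ir_i)$. We pass to subsequences freely.

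Multiply the $i$th solution by a constant so that $\ell(x_i,r_i)=0$. Make an affine change of variables taking $\DD(x_i,r_i)$ to $B_1$ and $H$ to $H$. We obtain solutions $U_i$ on domains exhausting $\R^n$, with coefficients satisfying $\bA_i(0)=I$ and $\operatorname{Lip}\bA_i\to0$. Write $\ell_i(y,R)$ for the height at the original point corresponding to $y$ and at radius $r_iR$. In the new variables the associated ellipsoids converge to Euclidean balls. By \eqref{mono}, for fixed $R\ge1$,
\begin{equation}\label{up}
\ell_i(0,1)=0,\qquad \ell_i(0,R)\le N_i\log R+o(1).
\end{equation}

If (ii) fails, choose $n$ points of $S$ successively, each at distance at least $wr_i$ from the affine span of the preceding ones. Their images $p_k^i$ converge to affinely independent points $p_1,\dots,p_n\in H$. By \eqref{mono}, for fixed $0<R'<R$,
\begin{equation}\label{down}
\ell_i(p^i_k,R)-\ell_i(p^i_k,R')\ge(1-o(1))N_i\log(R/R').
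\end{equation}

\emph{Step 1. Bounded frequencies.} Suppose that $N_i\to N_\infty<\infty$. By \eqref{sup} and \eqref{up}, $U_i$ converges in $C^1_{\rm loc}$ to a nonzero harmonic polynomial $U_\infty$ of degree at most $N_\infty$.

If (i) fails, then $U_\infty$ is affine and $U_\infty(0)=|\nabla U_\infty(0)|=0$, which is impossible. If (ii) fails, then \eqref{down} shows that $U_\infty$ vanishes to order at least $N_\infty$ at each $p_k$. It is therefore homogeneous of degree $N_\infty$ about each $p_k$. Subtracting Euler's identities gives $(p_k-p_1)\cdot\nabla U_\infty=0$; this is the usual cone splitting \cite{CNV}. Thus $U_\infty$ is a harmonic function of $x_n$ alone, contrary to $N_\infty\ge3/2$.

\emph{Step 2. A maximum principle.} It remains to treat (ii) when $N_i\to\infty$. Define
\[
\phi(X)=\limsup_{i\to\infty,\ Y\to X}N_i^{-1}\log|U_i(Y)| .
\]
This function is upper semicontinuous, with values in $[-\infty,\infty)$. We claim that for every bounded open set $D$, every $z\notin\overline D$ and every $\lambda>0$,
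\begin{equation}\label{max}
\max_{\overline D}\big(\phi-\lambda\log|\cdot-z|\big)=\max_{\partial D}\big(\phi-\lambda\log|\cdot-z|\big).
\end{equation}

Otherwise the left side has a finite value $m_0$, attained at some $X_0\in D$, and the function is at most $m_0-\eta$ near $\partial D$ for some $\eta>0$. Choose $\chi\in C_c^\infty(D)$, equal to $1$ near $X_0$, with $\nabla\chi$ supported in this neighbourhood of $\partial D$. Fix a small $\epsilon>0$ and put
\[
W_i(X)=\epsilon^{-1}\varpi\big(\epsilon|\bA_i(z)^{-1/2}(X-z)|\big).
\]
For large $i$ we may apply \eqref{carl} in the variable $\epsilon\bA_i(z)^{-1/2}(X-z)$, with $\Theta=2$. This gives
\[
\norm{W_i^{-\lambda N_i}\chi U_i}_{L^2}\le C\epsilon^{-2}\norm{W_i^{-\lambda N_i}\dv(\bA_i\nabla(\chi U_i))}_{L^2}.
\]
If $\epsilon$ is small enough, then $\lambda\big|\log W_i-\log|\cdot-z|\big|\le\eta/4$ on $\overline D$ for large $i$.

Take logarithms, divide by $N_i$ and take upper limits. Local boundedness on small balls about $X_0$ shows that the left side gives at least $m_0-\eta/4$. The function on the right is supported in $\operatorname{supp}\nabla\chi$ and involves only $U_i$ and $\nabla U_i$. Gradient estimates on small balls show that the right side gives at most $m_0-3\eta/4$. This contradiction proves \eqref{max}.

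\emph{Step 3. Two bounds for $\phi$.} Let $M_z(R)=\max_{\overline B(z,R)}\phi$. If $z^i\to z$ and $R'<R$, then \eqref{sup} gives
\[
M_z(R')\le\limsup_iN_i^{-1}\ell_i(z^i,R)\le M_z(R).
\]
Hence \eqref{up} yields $M_0(1)\ge0$ and $M_0(R)\le\log R$ for $R\ge1$. Likewise, \eqref{down} shows that $M_{p_k}(R)-\log R$ is nondecreasing. It therefore has a finite limit as $R\to\infty$. Since $M_z(R)\le M_{z'}(R+|z-z'|)$, the function $M_z(R)-\log R$ has the same limit for every centre $z$. Subtract this limit from $\phi$. Monotonicity then gives
\begin{equation}\label{phiup}
\phi(X)\le\min_k\log|X-p_k| .
\end{equation}

Move the origin to the barycentre of the points $p_k$. Apply \eqref{max} with $z=0$ and $\lambda>1$ on $\{R<|X|<R_1\}$. Letting $R_1\to\infty$ and then $\lambda\downarrow1$, we find
\[
\phi(X)-\log|X|\le\max_{\partial B_R}\phi-\log R,\qquad |X|\ge R .
\]
The points at which $M_0(R_1)$ is attained tend to infinity with $R_1$. At these points the left side is at least $M_0(R_1)-\log R_1$, which tends to $0$. Consequently
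\begin{equation}\label{philow}
\max_{\partial B_R}\phi\ge\log R\qquad\text{for every }R>0 .
\end{equation}

\emph{Step 4. The contradiction.} Write $X=(x',x_n)$. The origin is a relative interior point of the simplex with vertices $p_k$. So there is $a>0$ with $\max_kp_k\cdot X\ge2a|x'|$ for all $X$.

Let $R$ be large. By \eqref{philow} there is $X_R\in\partial B_R$ with $\phi(X_R)\ge\log R$. Reversing the last coordinate if necessary, we may assume that $X_R$ lies in the closure of
\[
D=\{X:\ R/2<|X|<2R,\ x_n>0\}.
\]
Put $z=-ae_n$ and
\[
\psi(X)=\frac Ra\big(\phi(X)-\log|X-z|\big)-\log\frac{|X-z|}R .
\]
By \eqref{max} with $\lambda=1+a/R$, the maximum of $\psi$ over $\overline D$ is attained on $\partial D$. On $\overline D$, \eqref{phiup} and Taylor's formula give
\[
\phi(X)\le\log|X|-\frac{2a|x'|}{|X|^2}+O(R^{-2}),\qquad
\log|X-z|=\log|X|+\frac{ax_n}{|X|^2}+O(R^{-2}).
\]
Thus $\psi(X_R)\ge-1+O(R^{-1})$. On the other hand, with $y=|X|/R\in[1/2,2]$,
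\[
\psi(X)\le-\frac1y\cdot\frac{2|x'|+x_n}{|X|}-\log y+O(R^{-1}).
\]
The fraction $(2|x'|+x_n)/|X|$ is at least $1$, and equals $2$ on $H$. Up to $O(R^{-1})$, the function $\psi$ is therefore at most $-2+\log2$ on the inner hemisphere, at most $-\frac12-\log2$ on the outer one, and at most $-1-\log2$ on the flat part of $\partial D$. All three numbers are less than $-1$. For large $R$ this contradicts the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Normalize $\sup_{B_1}|U|=1$ and put $\beta=4\Theta$. If $|x-y|\le r$, then $\DD(x,r)\subset\DD(y,\beta r/2)$, so \eqref{sup} gives
\begin{equation}\label{shift}
\ell(x,r)\le\ell(y,\beta r)+C .
\end{equation}
Fix $K>\max(\beta^3,2/r_*)$ for which Lemma \ref{drop} holds. Fix an integer $J$ with $2^J\ge K^2$, and set $\gamma_1=1/(KJ)$. Replacing $F$ by a piece, we may start from $G_0\in\FF_0$ of diameter $r_0\le K^{-2}$ and a point $x_0\in G_0$. Neither depends on $U$.

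Suppose that $x_k\in G_k\in\FF_{kJ}$ have been chosen. Put $r_k=\diam G_k$ and $N_k=N(x_k,Kr_k)$. If $N_k\le3/2$, we stop. Otherwise, let $S$ be the union of the members of $\FF_{(k+1)J}$ that are contained in $G_k$ and have diameter at most $K^{-2}r_k$. Applying Definition \ref{defbr}(b) $J$ times shows that $S$ satisfies the hypothesis of Lemma \ref{drop}(ii). Let $x_{k+1}$ be the point given by that lemma, and let $G_{k+1}$ be one of these members containing it. By monotonicity,
\[
N_{k+1}\le N(x_{k+1},r_k/K)\le(1-1/K)N_k .
\]
The construction therefore stops at some index $k_*$.

We next bound the loss of height in one step. By \eqref{shift} and \eqref{mono}, for $k<k_*$,
\[
\ell(x_{k+1},\beta^2r_k)-\ell(x_{k+1},\beta r_k)\le\ell(x_k,\beta^3r_k)-\ell(x_k,r_k)+C\le CN_k .
\]
Hence $N(x_{k+1},\beta r_k)\le CN_k$. Integrate \eqref{mono} from $r_{k+1}$ to $\beta r_k$ and use \eqref{shift} once more. The result is
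\[
\ell(x_{k+1},r_{k+1})\ge\ell(x_k,r_k)-CN_k\log(1/r_{k+1}).
\]
By Definition \ref{defbr}(a) and the inequality $(1-1/K)e^{1/K}<1$,
\[
\sum_{k<k_*}N_k\log(1/r_{k+1})\le CN_0\sum_{k\ge0}(1-1/K)^ke^{k/K}\le CN_0 .
\]
Lemma \ref{drop}(i) at $x_{k_*}$ now gives
\[
\log\sup_F(|U|+|\nabla U|)\ge\ell(x_0,r_0)-CN_0-C .
\]

Finally, integrating \eqref{mono} from $r_0$ to $2Kr_0$ and using $\ell\le C$, we obtain $N_0\le C'-C\ell(x_0,r_0)$. Thus
\[
\sup_{\DD(x_0,r_0/2)}|U|\le Ce^{\ell(x_0,r_0)}\le C\Big(\sup_F(|U|+|\nabla U|)\Big)^{\theta_0}
\]
for some $\theta_0>0$. The ellipsoid on the left contains a ball that does not depend on $U$ or $\bA$. A chain of three-ball inequalities \cite{ARRV} completes the proof.
\end{proof}

\subsection{General \texorpdfstring{$C^{1,1}$}{C11} boundaries and Lipschitz coefficients}

\begin{proposition}\label{rough}
There is $\gamma_0>0$, depending only on $d$, $w$ and the ellipticity constants of $\ba$, such that \eqref{intB} holds for every $\rho>0$ if $\Gamma$ contains a $(w,\gamma_0)$-branching set. Likewise, \eqref{intI} holds for every $\rho>0$ if $\omega$ contains such a set.
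\end{proposition}

\begin{proof}
We may assume that $v$ is real. Put $U(\cdot,s)=\cosh(s\sqrt A)v$ in the boundary case and $U(\cdot,s)=A^{-1/2}\sinh(s\sqrt A)v$ in the interior case. Then $\partial_s^2U+\dv_x(\ba\nabla_xU)=0$ in $Z_\rho=\Omega\times(-\rho,\rho)$. The function $U$ is $C^1$ up to the lateral boundary and vanishes there. The spectral theorem gives
\begin{equation}\label{Ubounds}
\norm v\le C\norm U_{L^2(Z_{\rho/2})},\qquad
\norm U_{L^2(Z_\rho)}+\sup_{Z_{\rho/2}}|U|\le C\norm v_\rho .
\end{equation}

We recall the reflection argument of \cite{BM,CLL}. Where $\Omega=\{x_d>\varphi(x')\}$, let $\mathbf n(x')=\ba(x',\varphi(x'))(-\nabla\varphi(x'),1)$, which is Lipschitz. With a standard mollifier $\eta_t$, set
\[
\Psi(x',x_d)=(x',\varphi(x'))+x_d\,(\eta_{x_d}*\mathbf n)(x'),\qquad x_d\ge0 .
\]
This is a local $C^{1,1}$ diffeomorphism near $x_d=0$, and $\partial_d\Psi=\mathbf n$ there. In the transformed equation, the coefficients coupling $x_d$ to the other variables therefore vanish on $x_d=0$. Hence the odd extension of $U(\Psi(\cdot),s)$ solves a divergence form equation with Lipschitz coefficients. Near $x_d=0$, its ellipticity constants depend only on $d$ and those of $\ba$.

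Three-ball inequalities are thus available up to the lateral boundary. Chaining them gives the classical estimate \cite{LR,ARRV}
\begin{equation}\label{chain}
\norm U_{L^2(Z_{\rho/2})}\le C\norm U_{L^2(D)}^{\theta}\norm U_{L^2(Z_\rho)}^{1-\theta}
\end{equation}
for each fixed ball $D\Subset Z_\rho$.

In the boundary case, let $F\subset\R^{d-1}$ be the branching set, and choose nested pieces shrinking to a point $x'_*\in F$. Dilate a small ball about $(x'_*,0,0)$ to the unit ball of $\R^{d+1}$, so that the reflected equation has the form \eqref{ell} with $H=\{x_d=0\}$. For a small piece $G$ and a short interval $I_0\ni0$, the image of $G\times\{0\}\times I_0$ lies in $B_{1/2}$. By Lemma \ref{examples}(iii), it satisfies the hypothesis of Theorem \ref{pos} if $\gamma_0$ is small enough. On this set the solution vanishes and its gradient is at most $C\OO_{\Gamma,\rho}(v)$. Theorem \ref{pos} and \eqref{Ubounds} give $\sup_D|U|\le C\OO_{\Gamma,\rho}(v)^\theta\norm v_\rho^{1-\theta}$ on a fixed interior ball $D$. Now \eqref{chain} and \eqref{Ubounds} yield \eqref{intB}.

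In the interior case we localize in the same way, with $H=\{s=0\}$. On this hyperplane $|U|+|\nabla U|=|v|$, so the same argument yields \eqref{intI}.
\end{proof}

By Lemma \ref{examples}(i), the proposition includes the classical cases of a ball and of a boundary patch.

\subsection{The analytic case}

Assume the analyticity hypothesis of Theorem \ref{thmB} or Theorem \ref{thmI}. Put $m=d-1$ or $m=d$, respectively.

\begin{lemma}\label{hol}
Let $\rho>0$ and $x_0\in E$. Take analytic coordinates centred at $x_0$ on $\partial\Omega$, respectively on $\Omega$. There are a ball $W\subset\C^m$ about $0$ and a constant $C$ with the following property. If $v\in G^{1,\rho}$, $|s|\le\rho/2$ and $U=\cosh(s\sqrt A)v$, then $\partial_\nu U(\cdot,s)$, respectively $U(\cdot,s)$, extends holomorphically to $W$ and is bounded there by $C\norm v_\rho$.
\end{lemma}

\begin{proof}
Near $\{x_0\}\times[-\rho/2,\rho/2]$, the function $U$ solves a fixed elliptic equation with analytic coefficients. In the boundary case it has zero Dirichlet data on an analytic hypersurface. The analytic estimates of Morrey and Nirenberg \cite{MN} give $|\partial^\alpha U|\le C^{|\alpha|+1}\alpha!\,\norm U_{L^2(Z_\rho)}$ there, up to the boundary. Summing the Taylor series and using \eqref{Ubounds} proves the lemma.
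\end{proof}

\begin{proposition}\label{suff}
If $E$ is not pluripolar, then \eqref{intB}, respectively \eqref{intI}, holds for every $\rho>0$.
\end{proposition}

\begin{proof}
By compactness, there is $x_0\in E$ such that every neighbourhood of $x_0$ meets $E$ in a non-pluripolar set. Take $W$ from Lemma \ref{hol}, and let $\Sigma\subset W\cap\R^m$ be a smaller closed real ball about $0$. In the boundary case, apply (P2) with $Y=\Gamma\cap\Sigma$ for each fixed $s$. This gives
\[
\OO_{\Sigma,\rho/2}(v)\le C\,\OO_{\Gamma,\rho}(v)^{\theta}\norm v_\rho^{1-\theta}.
\]
Combining this with \eqref{intB} for the patch $\Sigma$ and the parameter $\rho/2$ gives the result. In the interior case, apply (P2) at $s=0$ and then \eqref{intI} for the ball $\Sigma$.
\end{proof}

\section{From the spectral inequality to parabolic observability}\label{secpar}

Following \cite{CLL} and \cite[Section 3]{LLZ}, we recover the elliptic extension from the time derivatives of the data. We keep track of the dependence on the time, and conclude with a variant of the telescoping argument of \cite{Miller,AEWZ}.

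\begin{proposition}\label{propobs}
Let $E$ be any compact boundary or interior set. Suppose that, for some $\rho>0$, we have $\norm v\le Ce^{C\sqrt\Lambda}\OO_{E,\rho}(v)$ for all $\Lambda>0$ and $v\in\EE_\Lambda$. Then \eqref{obs} holds for $E$.
\end{proposition}

\begin{proof}
Let $0<t\le1$, $Q(z)=\BB e^{-zA}h$ and $I=\int_0^t\norm{Q(\tau)}_{C(E)}d\tau$. We first prove that
\begin{equation}\label{interp}
\norm{e^{-tA}h}\le e^{C_1/t}I^\beta\norm h^{1-\beta}
\end{equation}
with $C_1$ and $\beta\in(0,1)$ independent of $t$. We may assume $\norm h=1$ and $I<1$.

By \eqref{trace}, $Q$ is holomorphic for $\Re z>0$ and $\norm{Q(z)}_{C(E)}\le C(\Re z)^{-k_0}$. Its primitive $G(z)=\int_t^zQ$ is bounded by $Ct^{-k_0}$ on the disc $|z-t|<3t/4$, and by $I$ on $[t/2,t]$. The two constants theorem bounds it by $Ct^{-k_0}I^\vartheta$ on $|z-t|\le t/2$, with an absolute $\vartheta\in(0,1)$. By Cauchy's inequalities,
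\[
\norm{\BB A^ke^{-tA}h}_{C(E)}=\norm{G^{(k+1)}(t)}_{C(E)}\le C(k+1)!\,(2/t)^{k+1}t^{-k_0}I^\vartheta .
\]
Multiplying by $\rho^{2k}/(2k)!$ and summing, we obtain $\OO_{E,\rho}(e^{-tA}h)\le e^{C/t}I^\vartheta$. From \eqref{trace} we also have
\[
\OO_{E,\rho}\big((1-\Pi_\Lambda)e^{-tA}h\big)\le C\sup_{\lambda>\Lambda}\lambda^{k_0}e^{\rho\sqrt\lambda-t\lambda}\le e^{C/t-t\Lambda/2}.
\]
Apply the hypothesis to $\Pi_\Lambda e^{-tA}h$ and use $C\sqrt\Lambda\le t\Lambda/4+C^2/t$. This gives
\[
\norm{e^{-tA}h}\le e^{C/t}\big(e^{t\Lambda/4}I^\vartheta+e^{-t\Lambda/4}\big),\qquad\Lambda>0 .
\]
Optimizing in $\Lambda$ proves \eqref{interp} with $\beta=\vartheta/2$.

Now let $h$ be arbitrary, with $I<\infty$. Fix $q\in(1-\beta,1)$ and put $y_j=\norm{e^{-q^jtA}h}$. Inequality \eqref{interp} on the time interval $(q^{j+1}t,q^jt)$ gives
\[
y_j\le\exp\Big(\frac{C_1}{(1-q)q^jt}\Big)I^\beta y_{j+1}^{1-\beta}.
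\]
Since $\sum_j((1-\beta)/q)^j<\infty$, iteration yields $y_0\le e^{C/t}I^{1-(1-\beta)^j}\norm h^{(1-\beta)^j}$ for every $j$. Letting $j\to\infty$ proves \eqref{obs}.
\end{proof}

\section{Inverse separated source from boundary flux}\label{secB}

\subsection{Logarithmic stability and its optimality}

For admissible $f$ put $Q(t)=\BB e^{-tA}f$. Duhamel's formula gives $\partial_t\BB u=g(0)Q+g'*Q$. Since $g(0)\ne0$, Young's and Gronwall's inequalities give, as in \cite{LLZ},
\begin{equation}\label{volterra}
C^{-1}\delta(f)\le\int_0^T\norm{Q(t)}_{C(E)}\,dt\le C\delta(f).
\end{equation}

\begin{proposition}\label{propstab}
For any compact boundary or interior set, \eqref{obs} implies \eqref{stab} for every $\sigma>0$.
\end{proposition}

\begin{proof}
Let $\Lambda\ge\max(1,T^{-2})$ and $t=\Lambda^{-1/2}$. By \eqref{obs} and \eqref{volterra},
\[
\norm f\le e^{t\Lambda}\norm{e^{-tA}f}+\norm{(1-\Pi_\Lambda)f}\le Ce^{C_2\sqrt\Lambda}\delta(f)+\Lambda^{-\sigma}M .
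\]
If $\delta(f)=0$, let $\Lambda\to\infty$. If $M/\delta(f)$ is large, take $\sqrt\Lambda=(2C_2)^{-1}\log(M/\delta(f))$. In the remaining case use $\norm f\le\lambda_1^{-\sigma}M$.
\end{proof}

\begin{proposition}\label{optimal}
Let $A=-\Delta$ and $\Gamma=\partial\Omega$. For all large integers $\kappa$ there are admissible $f_\kappa$ with
\[
\norm{f_\kappa}=1,\qquad\norm{A^\sigma f_\kappa}\le C\kappa^{2\sigma},\qquad\delta(f_\kappa)\le Ce^{-c\kappa}.
\]
Consequently the exponent $2\sigma$ in \eqref{stab} cannot be increased, even for the whole boundary.
\end{proposition}

\begin{proof}
Divide a fixed closed cube in $\Omega$ into $(L\kappa)^d$ equal subcubes. Place in each a rescaled copy of one smooth bump function. If the integer $L$ is large enough, their number exceeds $\dim\EE_{\kappa^2}$. Some combination $f_\kappa$ of norm one therefore has $\Pi_{\kappa^2}f_\kappa=0$. The bound for $A^\sigma f_\kappa$ follows by scaling for integer $\sigma$, and by interpolation in general.

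For $t\ge1/\kappa$, \eqref{trace} gives $\norm{Q(t)}_{C(\Gamma)}\le C\kappa^{k_0}e^{-\kappa/2}$. For $t\le1/\kappa$, comparison with the Gaussian kernel gives $|e^{-tA}f_\kappa|\le Ce^{-c\kappa}$ in a fixed boundary strip. In that strip the solution extends by zero to negative times. The local boundary gradient estimate then gives $\norm{Q(t)}_{C(\Gamma)}\le Ce^{-c\kappa}$. It remains to apply \eqref{volterra}.
\end{proof}

\subsection{Pluripolar sets carry too little information}

We return to the analytic setting of Lemma \ref{hol}, with $m=d-1$ on the boundary and $m=d$ in the interior.

\begin{lemma}\label{count}
Let $E$ be pluripolar and let $L,\epsilon>0$. For every large integer $\kappa$ there is a subspace $Y_\kappa\subset\EE_{\kappa^2}$, of codimension at most $\epsilon\kappa^m$, such that
\[
\norm{\BB v}_{C(E)}\le e^{-L\kappa}\norm v,\qquad v\in Y_\kappa .
\]
\end{lemma}

\begin{proof}
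Apply Lemma \ref{hol} with $\rho=1$ and $s=0$, and cover $E$ by finitely many small coordinate neighbourhoods. Codimensions are subadditive under intersection, so it suffices to treat one neighbourhood. After a dilation of the coordinates, we may assume that $E$ lies in the closed unit polydisc. We may also assume that, for $v\in\EE_{\kappa^2}$, the extension $G_v$ from Lemma \ref{hol} is holomorphic on the polydisc of radius $4$ and bounded there by $Ce^\kappa\norm v$. The map $v\mapsto G_v$ is linear.

Let $n=\lceil(L+2)\kappa\rceil$, and let $P_v$ be the Taylor polynomial of $G_v$ at $0$ of total degree at most $n$. By Cauchy's inequalities,
\begin{equation}\label{taylor}
\norm{G_v-P_v}_*\le C4^{-n}e^\kappa\norm v,\qquad\norm{P_v}_*\le Ce^\kappa\norm v .
\end{equation}

Fix a small $\eta>0$ and then a large $M$. Let $R$ be a power of the polynomial given by (P1). For large $\kappa$ we can choose the power so that
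\[
\eta n/2\le\deg R\le\eta n,\qquad\norm R_*=1,\qquad\sup_E|R|\le e^{-M\eta n/2}.
\]
Define $Y_\kappa=\{v\in\EE_{\kappa^2}:R\text{ divides }P_v\}$. Its codimension is at most
\[
\binom{n+m}m-\binom{n-\deg R+m}m\le C_m\eta n^m,
\]
which is at most $\epsilon\kappa^m$ if $\eta$ is small enough.

Let $v\in Y_\kappa$ and write $P_v=RS$. The Mahler measure $\mathsf M(P)$, the geometric mean of $|P|$ on the unit torus, is multiplicative. It satisfies $\mathsf M(P)\le\norm P_*\le2^{m\deg P}\mathsf M(P)$ \cite{Mahler}. Hence $\norm S_*=\norm R_*\norm S_*\le2^{mn}\norm{P_v}_*$. With \eqref{taylor} this gives
\[
\sup_E|G_v|\le Ce^\kappa\big(4^{-n}+2^{mn}e^{-M\eta n/2}\big)\norm v .
\]
Choose $M$ so that $2^me^{-M\eta/2}\le1/4$. The right side is then at most $e^{-L\kappa}\norm v$ for large $\kappa$.
\end{proof}

The boundary data depend on time as well. The next proof shows that time multiplies the number of conditions only by $O(\kappa)$.

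\begin{proposition}\label{nec}
Let $\Gamma$ be a compact pluripolar set as in Theorem \ref{thmB}, and let $L\ge1$ be an integer. For every large integer $\kappa$ there is $f\in\EE_{\kappa^2}$ with
\[
\norm f=1,\qquad\sup_{t\ge0}\norm{\partial_\nu e^{-tA}f}_{C(\Gamma)}\le e^{-L\kappa}.
\]
\end{proposition}

\begin{proof}
Let $V_\kappa$ be the range of $\Pi_{\kappa^2}-\Pi_{\kappa^2/2}$. By Weyl's law, $\dim V_\kappa\ge c_0\kappa^d$ for large $\kappa$. The operator $S_\kappa=1-\kappa^{-2}A$ maps $V_\kappa$ to itself with norm at most $1/2$. Take $Y_\kappa$ from Lemma \ref{count} with $\epsilon=c_0/(4L)$. The requirements
\[
S_\kappa^kf\in Y_\kappa,\qquad 0\le k<2L\kappa,
\]
amount to at most $2L\epsilon\kappa^d<\dim V_\kappa$ linear equations. They have a solution $f\in V_\kappa$ of norm one.

For $k<2L\kappa$ we then have $\norm{\BB S_\kappa^kf}_{C(\Gamma)}\le e^{-L\kappa}$. For $k\ge2L\kappa$, \eqref{trace} bounds the same quantity by $C\kappa^{2k_0}4^{-L\kappa}\le e^{-L\kappa}$. Finally,
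\[
e^{-tA}f=\sum_{k\ge0}e^{-t\kappa^2}\frac{(t\kappa^2)^k}{k!}\,S_\kappa^kf,
\]
and the scalar coefficients are nonnegative with sum one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Propositions \ref{suff}, \ref{propobs} and \ref{propstab} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv). Suppose that (iv) holds and that $\Gamma$ is pluripolar. Take $f$ from Proposition \ref{nec}. It is admissible, $\norm{A^\sigma f}\le\kappa^{2\sigma}$, and $\delta(f)\le Ce^{-L\kappa}$ by \eqref{volterra}. Hence \eqref{stab} gives
\[
1\le C\kappa^{2\sigma}(L\kappa-C)^{-2\sigma},
\]
with $C$ independent of $L$ and $\kappa$. Letting $\kappa\to\infty$ and then $L\to\infty$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBr}]
The three estimates follow from Propositions \ref{rough}, \ref{propobs} and \ref{propstab}. For the last assertion take $w=1/(4\sqrt{d-1})$, and let $\Gamma$ be the graph over a small copy of $\mathcal C_{\gamma_0}^{d-1}$. This set is branching by Lemma \ref{examples}(i). It is covered by $2^{j(d-1)}$ balls of radius $Cl_j$, and $\log(1/l_j)\ge e^{\gamma_0j}-1$. This gives the stated covering bound.
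\end{proof}

\section{Proofs of the interior observation results}\label{secI}

We first show that \eqref{intI} and \eqref{cg} imply \eqref{holder}. Let $v=u(\cdot,T)$. The $k$th Fourier coefficient of $v$ is that of $f$ multiplied by the integral in \eqref{cg}. Therefore
\begin{equation}\label{mult}
\norm v\le\norm g_{L^1}\norm f,\qquad\norm v_\rho\le\norm g_{L^1}\norm f_\rho,\qquad\norm f\le c_g^{-1}\norm{Av}.
\end{equation}
Since $\norm{Av}^2\le\norm v\norm{A^2v}\le C\norm v\norm v_\rho$, inequality \eqref{intI} gives \eqref{holder} with $\alpha=\theta/2$.

\begin{proof}[Proof of Theorem \ref{thmI}]
Proposition \ref{suff} and the preceding paragraph give (i)$\Rightarrow$(iii).

Assume (iii) and let $v\in\EE_\Lambda$. By \eqref{cg}, there is $f\in\EE_\Lambda$ with $u(\cdot,T)=v$. Since $\norm f_\rho\le e^{\rho\sqrt\Lambda}\norm f$, \eqref{holder} gives $\norm f\le Ce^{C\sqrt\Lambda}\sup_\omega|v|$. By \eqref{mult}, this proves (ii).

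Assume (ii), and suppose that $\omega$ is pluripolar. Apply Lemma \ref{count} with $m=d$, with $L$ larger than the constant in \eqref{SI}, and with $\epsilon$ smaller than the constant in Weyl's law. For large $\kappa$ the space $Y_\kappa$ is nontrivial, and its nonzero elements violate \eqref{SI}. Thus (ii)$\Rightarrow$(i).

The last assertion follows from Propositions \ref{propobs} and \ref{propstab}, because $\sup_\omega|v|\le\OO_{\omega,\rho}(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmIr}]
Proposition \ref{rough} gives \eqref{intI}, and hence \eqref{SI} and \eqref{holder}. Propositions \ref{propobs} and \ref{propstab} give the other two estimates.
\end{proof}

\section{Further application: null controls supported on thin boundary sets}\label{secC}

Let $A=-\Delta$. We consider the heat equation with Dirichlet datum $\mu_t$, where $(\mu_t)_{0<t<T}$ is a weak-$*$ measurable family of measures on $\Gamma$. We say that $\mu$ \emph{steers $y_0\in L^2(\Omega)$ to zero in time $T$} if the solution by transposition vanishes at time $T$. Explicitly,
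\begin{equation}\label{control}
\int_\Omega y_0\,e^{-TA}h\,dx=\int_0^T\!\!\int_\Gamma\partial_\nu e^{-(T-t)A}h\,d\mu_t\,dt
\end{equation}
for every finite sum of eigenfunctions $h$. The cost of $\mu$ is $\operatorname{ess\,sup}_t|\mu_t|(\Gamma)$.

\begin{corollary}
Let $\partial\Omega$ be real analytic near the compact set $\Gamma$. Then $\Gamma$ is non-pluripolar if and only if there is $C$ such that, for all $T\in(0,1]$, every $y_0$ can be steered to zero in time $T$ at cost at most $e^{C/T}\norm{y_0}$. On a general $C^{1,1}$ boundary, such controls exist for all the sets in Theorem \ref{thmBr}, including those of dimension zero.
\end{corollary}

\begin{proof}
Assume \eqref{obs}. The left side of \eqref{control} is then a linear functional of $\partial_\nu e^{-(T-\cdot)A}h\in L^1(0,T;C(\Gamma))$, of norm at most $e^{C/T}\norm{y_0}$. A Hahn--Banach extension of this functional is represented by a family $\mu_t$ with the required cost.

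Conversely, suppose that such controls exist. Taking the supremum over $\norm{y_0}=1$ in \eqref{control} gives \eqref{obs} for finite sums of eigenfunctions. For $f\in\EE_{\kappa^2}$ and $T=1/\kappa$, it follows that
\[
\norm f\le e^{(C+1)\kappa}\sup_{t\ge0}\norm{\partial_\nu e^{-tA}f}_{C(\Gamma)} .
\]
By Proposition \ref{nec}, $\Gamma$ is not pluripolar.
\end{proof}

\end{document}
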